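\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Quadratisation of rectangular matrices and the distance to uncontrollability of random systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance $\tau$ from a random linear control system to the nearest uncontrollable one is determined. The system has $N$ states, $L$ inputs and complex Gaussian coefficients, so that $\tau$ is the least singular value of a shifted rectangular Gaussian matrix, minimised over all shifts. We quadratise this matrix column by column in a Schur basis and prove that $\tau$ is of order $LN^{-(L+1)/2L}$ for all $L\le N$. For $L=o(\log N/\log\log N)$ we show that $\binom{N+L}{L+1}\tau^{2L}/L!$ is asymptotically exponential, that the number of components of the pseudospectrum is asymptotically Poisson, and we find the law of the least controllable mode. A lower bound of the same order is shown to hold for Gaussian perturbations of an arbitrary system.
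\end{abstract}

\section{Introduction}

In 1981 Paige \cite{Paige} observed that for numerical purposes it is not enough to know that a system $\dot x=Ax+Bu$, with $N$ states and $L$ inputs, is controllable. What matters is the distance from $(A,B)$ to the nearest uncontrollable pair. Form the $(N+L)\times N$ matrices
\[
X=[A,B]^\dagger=\begin{bmatrix}Y\\ Z\end{bmatrix},\qquad J=\begin{bmatrix}1_N\\ 0\end{bmatrix},
\]
where $Y$ is square. Eising \cite{Eising} showed that this distance, in the spectral or in the Frobenius norm, is
\begin{equation}\label{tau}
\tau(X)=\min_{z\in\C}\sigma(z),\qquad \sigma(z)=\sigma_{\min}(X-zJ).
\end{equation}
Thus $\tau$ measures how far a rectangular matrix is from having an eigenvalue. It is the level $\eps$ at which the pseudospectrum $\{z:\sigma(z)<\eps\}$ first appears \cite{WT}. Algorithms for computing it are given in \cite{Gu,BLO}, and it also enters the theory of learning linear systems \cite{TP}.

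How large is $\tau$ for a typical system? Questions of this kind were raised by Demmel \cite{Demmel}, who asked for the distribution of the distance from a random problem to the set of ill-posed ones. He obtained estimates from volumes of tubes around algebraic varieties, and these were developed further in \cite{BP,BCL}. For matrix inversion the limit law was found by Edelman \cite{Edelman}. For controllability much less is available. O'Rourke and Touri \cite{OT1,OT2} and Luh and O'Rourke \cite{LO} proved that wide classes of random systems are controllable with high probability. Leventides, Poulios and Poulios \cite{LPP} bounded the probability of a different notion of $\eps$-uncontrollability in a Gaussian ensemble. To our knowledge neither the limit law of (\ref{tau}) nor its order of magnitude has been determined.

In this work we solve this problem for matrices $X$ with independent standard complex Gaussian entries, $\E|X_{jk}|^2=1$. For fixed $L$ the answer is the Weibull law
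\begin{equation}\label{weibull}
\lim_{N\to\infty}\PP\Big(N^{\frac{L+1}{2L}}\,\tau>y\Big)=\exp\Big(-\frac{y^{2L}}{L!\,(L+1)!}\Big),
\end{equation}
and the minimising shift, divided by $\sqrt N$, has the limiting density $\frac{L+1}{\pi}(1-|z|^2)^L$ in the unit disk. The law extends to slowly growing $L$, and we find the order of $\tau$ for every $L\le N$. Both of the obvious upper bounds for $\tau$ miss the scale in (\ref{weibull}). The value $\sigma(0)$ is of order $N^{-1/2}$. The minimum of $\|Zv\|$ over unit eigenvectors $v$ of $Y$ is, by a union bound, at least of order $N^{-1/2L}$.

Our tool is the quadratisation of Fischmann, Bruzda, Khoruzhenko, Sommers and \.Zyczkowski \cite{FBKSZ}. They use a unitary transformation to remove the lower block of a rectangular matrix, which leaves a square matrix with the same singular values. For a Gaussian matrix the result is the induced Ginibre ensemble. We apply this procedure to $X-zJ$, one column at a time, in a Schur basis of $Y$. Given the spectrum of $Y$, the determinant of the quadratisation then splits into independent factors, and this determinant turns out to govern the probability that a mode is nearly uncontrollable. For $L=1$ the factorisation is the one known for eigenvector overlaps, due to Chalker and Mehlig \cite{CM} for the mean and to Bourgade and Dubach \cite{BD} for the law; see also \cite{Fyodorov}. Linearising a random function near its small values is a familiar device as well, used for instance in \cite{YZ}.

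The plan of the paper is the following. Section \ref{sec:quad} develops the quadratisation. In Section \ref{sec:pseudo} we bound the mean number of components of the pseudospectrum and show how components arise from eigenvalues of $Y$. Section \ref{sec:asym} contains the limit theorems, and Section \ref{sec:noise} deals with noisy deterministic systems. The longer estimates are collected in three appendices.

\section{Quadratisation in a Schur basis}\label{sec:quad}

Below, Gaussian means standard complex Gaussian, $\Gamma_L$ is a gamma variable of shape $L$, and
\[
d=d_L=\binom{N+L}{L+1}.
\]
For unitary $Q$ the substitution $(Y,Z)\to(Q^\dagger YQ,ZQ)$ does not change $\sigma(z)$, so $Y$ may be replaced by its Schur form. We recall two facts \cite{HKPV}. The eigenvalues of $Y$ have joint density proportional to $\prod_{j<k}|\la_j-\la_k|^2\prod_je^{-|\la_j|^2}$. Given the eigenvalues, and for any ordering of them, the entries of the Schur form above the diagonal are independent Gaussians. The block $ZQ$ is Gaussian and independent of these.

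Accordingly, let $T$ be an $n\times n$ upper triangular matrix with a fixed diagonal $\la_1,\dots,\la_n$ and independent Gaussian entries above it. Let $Z$ be an independent $L\times n$ Gaussian matrix. For $z$ different from all $\la_j$ put
\[
W(z)=\begin{bmatrix}T-z\\ Z\end{bmatrix},\qquad F(z)=Z(T-z)^{-1},\qquad M(z)=1_L+F(z)F(z)^\dagger .
\]
The quadratisation of $W$ is $G=(1_n+F^\dagger F)^{1/2}(T-z)$, see \cite{FBKSZ}. It satisfies $G^\dagger G=W^\dagger W$, whence
\begin{equation}\label{mdef}
m_L(z):=\det M(z)=\frac{|\det G|^2}{|\det(T-z)|^2}=\frac{\det W^\dagger W}{|\det (T-z)|^2}.
\end{equation}
We also write
\[
\delta_j(z)=|\la_j-z|^2,\qquad w_L(z)=\prod_j\Big(1+\frac{L}{\delta_j(z)}\Big),\qquad \kappa_j(z)=\frac{\sqrt L}{\delta_j(z)+L}\le1 .
\]

\begin{lem}\label{lem:prod}
Let $g_j\in\C^{j-1+L}$ consist of the Gaussian entries in column $j$ of $W$. There are $L\times(j-1+L)$ matrices $U_j(z)$ with orthonormal rows, depending only on the earlier columns, such that
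\[
m_L(z)=\prod_{j=1}^n\Big(1+\frac{\|\xi_j(z)\|^2}{\delta_j(z)}\Big),\qquad \xi_j(z)=U_j(z)g_j .
\]
Given the earlier columns, $\xi_j(z)$ is Gaussian in $\C^L$. In particular the factors are independent for fixed $z$, and $\E\, m_L(z)=w_L(z)$.
\end{lem}

\begin{proof}
The first $j-1$ columns of $W$ are linearly independent and are supported on the first $j-1$ and the last $L$ rows. Within this space of dimension $j-1+L$, let $U_j(z)$ give the coordinates in an orthonormal basis of their orthogonal complement. The squared distance from column $j$ to the span of the earlier columns is then $\delta_j(z)+\|U_j(z)g_j\|^2$. The product of these squared distances is $\det W^\dagger W$.
\end{proof}

The lemma applies to several shifts at once, and this yields their approximate independence.

\begin{lem}\label{lem:mom}
(a) For points $z_1,\dots,z_k$, not necessarily distinct, let $\Theta=\sum_j\sum_{a<b}\kappa_j(z_a)\kappa_j(z_b)$. With a constant $C_k$ depending only on $k$,
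\[
1-C_k\Theta\le \E\prod_{a=1}^k\frac{m_L(z_a)}{w_L(z_a)}\le e^{C_k\Theta}.
\]
(b) $\E\|(T-z)^{-1}\|_F^2=w_1(z)-1$ and $\E[m_L(z)\Tr M(z)^{-1}]=L\,w_{L-1}(z)$.
\end{lem}

\begin{proof}
Column $j$ contributes to the product in (a) the non-negative factor $\prod_a(1+e_a)$, where $e_a=(\|\xi_j(z_a)\|^2-L)/(\delta_j(z_a)+L)$. Given the earlier columns, $e_a$ is centred and its $L^k$ norm is $O_k(\kappa_j(z_a))$. By H\"older's inequality the conditional mean of the factor differs from $1$ by at most $C_k\sum_{a<b}\kappa_j(z_a)\kappa_j(z_b)$. Integrating out the columns in reverse order gives (a).

The first identity in (b) is Lemma \ref{lem:prod} with $L=1$. For the second, note that $m_L(M^{-1})_{cc}$ is a principal minor of $M$, namely the value of $m_{L-1}$ after row $c$ of $Z$ is deleted.
\end{proof}

Return now to the $(N+L)\times N$ Gaussian matrix $X$. To each eigenvalue $\la_i$ of $Y$ attach the weight
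\[
w_{L,i}=\prod_{j\ne i}\Big(1+\frac{L}{|\la_j-\la_i|^2}\Big).
\]
Put $n=N-1$. Let $X'$ be an $(n+L)\times n$ Gaussian matrix, and let $J'$ be the analogue of $J$ of that size. Expand by the Cauchy--Binet formula. Distinct minors of $X'$ are orthogonal, and a minor of size $j$ has second moment $j!$. This gives
\begin{equation}\label{rho}
\rho_L(z):=\frac{e^{-|z|^2}}{\pi\, n!}\,\E\det\big[(X'-zJ')^\dagger(X'-zJ')\big]
=\frac{e^{-|z|^2}}{\pi}\sum_{k=0}^{n}\binom{n+L-k}{L}\frac{|z|^{2k}}{k!},
\end{equation}
and $\int\rho_L=d_L$. By Lemma \ref{lem:prod} the expectation in (\ref{rho}) equals $\E\prod_j(|\la_j'-z|^2+L)$, taken over the eigenvalues of an $n\times n$ Ginibre matrix. Comparison with the joint density shows that
\begin{equation}\label{first}
\E\sum_i w_{L,i}\,\varphi(\la_i)=\int\varphi(z)\rho_L(z)\,d^2z .
\end{equation}

Let $\mu$ be the probability measure with density $\rho_L/d$. It is rotation invariant. Under $\mu$ the variable $|z|^2$ is distributed as $\Gamma_{I+1}$, where the random integer $I$ satisfies $\PP(I\ge k)=\prod_{j=0}^L(1-k/(N+j))$ for $0\le k\le N$. Hence, for $L=o(\sqrt N)$, the pair
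\begin{equation}\label{psi}
\psi(z)=\Big(\big(1-|z|^2/N\big)_+^{L+1},\ \arg z\Big)
\end{equation}
is asymptotically uniform on $[0,1]\times[0,2\pi)$ under $\mu$.

\section{Pseudospectrum of a rectangular Gaussian matrix}\label{sec:pseudo}

\subsection{The mean number of components}

Let $\nu(\eps)$ be the number of connected components of $\{z:\sigma(z)<\eps\}$. The following bound is a Gaussian relative of the classical tube estimates \cite{Demmel,BP}. We shall need its exact constant.

\begin{thm}\label{thm:tube}
For all $N,L\ge1$ and $\eps>0$,
\[
\PP(\tau<\eps)\le\E\,\nu(\eps)\le d\;\PP(\Gamma_L<\eps^2)\le \frac{d\,\eps^{2L}}{L!}.
\]
\end{thm}

\begin{proof}
On the projective space $\C P^{n}$, $n=N-1$, define $f(v)=\min_z\|(X-zJ)v\|^2/\|v\|^2$. The minimum is attained at $z=v^\dagger Yv/\|v\|^2$. Each component contains a local minimum of $\sigma$, and the corresponding singular vector is a local minimum of $f$. Different components give different vectors. It therefore suffices to count the local minima with $f<\eps^2$. Almost surely $f>0$ everywhere, since $Z$ annihilates no eigenvector of $Y$.

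Consider the point $v=e_1$ and write
\[
X=\begin{bmatrix}z&b^\dagger\\ y&X'\end{bmatrix},\qquad W=X'-zJ'.
\]
For $v=(1,u)$ we have $(X-(z+h)J)v=(b^\dagger u-h,\ y+Wu-hJ'u)$. Minimising over $h$ and dividing by $1+\|u\|^2$, we get
\begin{align*}
f&=\|y\|^2+2\re(y^\dagger Wu)+H(u)+O(\|u\|^3),\\
H(u)&=\|Wu\|^2-\|y\|^2\|u\|^2-|y^\dagger J'u|^2-2\re\big[(b^\dagger u)(y^\dagger J'u)\big].
\end{align*}
Critical points are thus given by $W^\dagger y=0$, and at a local minimum the real quadratic form $H$ is non-negative. The average $H_0(u)=\frac12(H(u)+H(iu))$ is then a non-negative Hermitian form bounded by $\|Wu\|^2-\|y\|^2\|u\|^2$. In particular $W$ is injective. By concavity of $\log\det$, the real determinants satisfy
\begin{equation}\label{hess}
\det H\le\det H_0\le(\det W^\dagger W)^2 .
\end{equation}

Where $W$ is injective the map $y\mapsto W^\dagger y$ is onto. The pairs $(X,v)$ with $v$ critical and $W$ injective therefore form a manifold of the same dimension as the space of matrices. The area formula on this manifold gives the Kac--Rice formula \cite{AW}. By unitary invariance its integrand is constant on $\C P^n$, which has volume $\pi^n/n!$.

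Given $z,b,X'$, the vector $W^\dagger y$ has density $\pi^{-n}/\det W^\dagger W$ at zero. Conditionally on $W^\dagger y=0$, the vector $y$ is Gaussian in the $L$-dimensional kernel of $W^\dagger$. By (\ref{hess}) the mean number of local minima with $f<\eps^2$ is at most
\[
\frac1{n!}\,\E[\det W^\dagger W]\;\PP(\Gamma_L<\eps^2).
\]
Here $z=X_{11}$ is Gaussian, so $\E[\det W^\dagger W]/n!=\int\rho_L=d$ by (\ref{rho}).
\end{proof}

\subsection{Nearly uncontrollable modes}

Next we construct components. Let $\la_i$ be an eigenvalue of $Y$ with unit eigenvector $v_i$. In an orthonormal basis beginning with $v_i$,
\begin{equation}\label{defl}
X=\begin{bmatrix}\la_i&b_i^\dagger\\ 0&Y_i\\ \zeta_i&Z_i\end{bmatrix},\qquad \zeta_i=Zv_i .
\end{equation}
Define $R_i(z)=(Y_i-z)^{-1}$, $F_i(z)=Z_iR_i(z)$ and
\[
M_i=1_L+F_i(\la_i)F_i(\la_i)^\dagger,\qquad t_i^2=\zeta_i^\dagger M_i^{-1}\zeta_i .
\]
The number $t_i$ is a first order approximation to the minimum of $\sigma$ near $\la_i$. Given $0<r\le1\le\Lambda$, call $i$ \emph{regular} if $Y_i$ has no eigenvalue in the disk $D_i=\{|z-\la_i|\le r\}$ and
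\begin{equation}\label{reg}
\|R_i(z)\|,\ \|b_i^\dagger R_i(z)\|,\ \|F_i(z)\|\le\Lambda\sqrt N\quad(z\in D_i),\qquad M_i\ge \frac{N}{\Lambda^{2}}\,1_L .
\end{equation}
None of this depends on the choice of the basis.

\begin{lem}\label{lem:lin}
Suppose that $\theta:=2\Lambda^3\sqrt N\eps/r<\frac12$. If $i$ is regular and $t_i<(1-\theta)\eps$, then some component of $\{z:\sigma(z)<\eps\}$ is contained in $D_i$.
\end{lem}

\begin{proof}
Drop the index $i$. On the boundary of $D$, block inversion gives $\|(Y-z)^{-1}\|\le3\Lambda\sqrt N/r$. Hence $\sigma(z)\ge r/(3\Lambda\sqrt N)>\eps$ there, and it remains to find one point of $D$ with $\sigma(z)<\eps$.

Let $|z-\la|\le r_1:=\Lambda\sqrt N\eps$, and note that $r_1<r$. By the Schwarz lemma,
\[
\|F(z)-F(\la)\|\le2\Lambda\sqrt N\,r_1/r=\theta\sqrt N/\Lambda .
\]
The least singular value of $[F(\la),1_L]$ is at least $\sqrt N/\Lambda$. It follows that $M(z):=1_L+F(z)F(z)^\dagger\ge(1-\theta)^2M$. Put
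\[
p_1(z)=-F(z)^\dagger M(z)^{-1}\zeta,\qquad p_2(z)=M(z)^{-1}\zeta,\qquad v(z)=\big(1,\ R(z)p_1(z)\big).
\]
Then $\|p_1\|^2+\|p_2\|^2=\zeta^\dagger M(z)^{-1}\zeta<\eps^2$, and
\[
(X-zJ)v(z)=\big(\la-z+b^\dagger R(z)p_1(z),\ p_1(z),\ p_2(z)\big).
\]
The continuous map $z\mapsto\la+b^\dagger R(z)p_1(z)$ sends the disk of radius $r_1$ about $\la$ into itself, so it has a fixed point. At that point the first entry vanishes. Since $\|v(z)\|\ge1$, we obtain $\sigma(z)<\eps$.
\end{proof}

The region $\{\zeta_i:t_i<\eps\}$ is an ellipsoid of volume $\pi^L\eps^{2L}\det M_i/L!$. By Lemma \ref{lem:prod} the mean of $\det M_i$, given the spectrum, is $w_{L,i}$. These weights have total mean $d$, which is the constant of Theorem \ref{thm:tube}. The next section exploits this agreement.

\section{Asymptotic analysis}\label{sec:asym}

For $x>0$ define $\eps_x$ by $d\,\eps_x^{2L}/L!=x$. Let $z_*$ be a minimiser in (\ref{tau}).

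\begin{thm}\label{thm:main}
Suppose that $N\to\infty$ and $1\le L=o(\log N/\log\log N)$. Then:
\begin{enumerate}
\item[(a)] For every $x>0$ the number $\nu(\eps_x)$ converges in distribution to a Poisson variable of mean $x$. In particular
\[
\PP\Big(\binom{N+L}{L+1}\frac{\tau^{2L}}{L!}>x\Big)\to e^{-x}.
\]
\item[(b)] The pair $\psi(z_*)$ of (\ref{psi}) is asymptotically uniform on $[0,1]\times[0,2\pi)$ and asymptotically independent of $d\tau^{2L}/L!$.
\end{enumerate}
\end{thm}

For fixed $L$ we have $d\sim N^{L+1}/(L+1)!$, and the statements of the introduction follow. If also $L\to\infty$, then $\tau\sim (L/e)N^{-(L+1)/2L}$ in probability, and $-2L\log(\tau/\eps_1)$ has a Gumbel limit. The order of magnitude is the same for all remaining values of $L\le N$.

\begin{thm}\label{thm:order}
For every $\alpha>0$ there is a constant $C$ such that, for all large $N$ and all $1\le L\le N$,
\[
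\PP\Big(C^{-1}L\,N^{-\frac{L+1}{2L}}\le\tau\le C\,L\,N^{-\frac{L+1}{2L}}\Big)\ge1-\alpha .
\]
\end{thm}

Theorem \ref{thm:order} is proved in Appendix \ref{app:order}. In the rest of this section, and in Appendices \ref{app:lln} and \ref{app:poisson}, $L$ is as in Theorem \ref{thm:main}.

\subsection{Poisson statistics of the modes}

We set
\[
\ell=\log N,\qquad r=\ell^{-2},\qquad\Lambda=\ell^3,\qquad \Delta=N^{1/4}.
\]
The assumption on $L$ means that $\ell^L=N^{o(1)}$. Also $(\sqrt N\eps_x)^{2L}\le x\,L!\,(L+1)!/N$. Hence, for fixed $x$,
\begin{equation}\label{eta}
\sqrt N\eps_x=O(\ell^{-A})\quad\text{for every }A .
\end{equation}
Call an index $i$ \emph{typical} if it meets four conditions, which involve only the spectrum of $Y$:
\begin{itemize}
\item[(T1)] $|\la_j-\la_i|\ge1/\ell$ for all $j\neq i$;
\item[(T2)] $w_{1,i}\le N\ell^3$;
\item[(T3)] $\sum_{j\ne i}L/(|\la_j-\la_i|^2+L)^2\le\sqrt{\log\ell}$;
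\item[(T4)] $w_{L-1,i}\le\ell^2w_{L,i}/N$.
\end{itemize}
Bernoulli's inequality gives $w_{L,i}\le w_{1,i}^L$. So for typical $i$, and for large $N$,
\begin{equation}\label{typ}
\frac{w_{L,i}}{d}\le N^{-1+o(1)},\qquad \log w_{L,i}\le\ell^2 .
\end{equation}
By (T1), a disk of radius $\Delta$ contains $O(\Delta^2\ell^2)=N^{1/2+o(1)}$ typical eigenvalues.

In the next two lemmas $\varphi\ge0$ is a measurable function on $\C$. It may depend on $N$, but is bounded uniformly in $N$.

\begin{lem}\label{lem:lln}
Let $S=d^{-1}\sum_{i\ \mathrm{typical}}w_{L,i}\,\varphi(\la_i)$. Then $S-\int\varphi\,d\mu\to0$ in probability.
\end{lem}

Call $x_i=d\,t_i^{2L}/L!$ the \emph{level} of the index $i$.

\begin{lem}\label{lem:poisson}
Let $K(\varphi)$ be the number of typical and regular indices with $x_i<\varphi(\la_i)$. If $\int\varphi\,d\mu\to m$, then $K(\varphi)$ converges in distribution to a Poisson variable of mean $m$.
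\end{lem}

The proofs are in Appendices \ref{app:lln} and \ref{app:poisson}.

\subsection{Proof of Theorem \ref{thm:main}}

Fix $x$, and let $\theta$ be as in Lemma \ref{lem:lin} with $\eps=\eps_x$. By (\ref{eta}) we have $L\theta\to0$. Let $K_x=K(\varphi)$ for the constant function $\varphi=x(1-\theta)^{2L}$, which tends to $x$. The disks $D_i$ of typical indices are disjoint, so Lemma \ref{lem:lin} gives $\nu(\eps_x)\ge K_x$.

By Lemma \ref{lem:poisson}, $K_x$ is asymptotically Poisson of mean $x$. Fatou's lemma then gives $\liminf\E K_x\ge x$, whereas $\E\,\nu(\eps_x)\le x$ by Theorem \ref{thm:tube}. Consequently
\begin{equation}\label{match}
\PP\big(\nu(\eps_x)\ne K_x\big)\le\E\big[\nu(\eps_x)-K_x\big]\to0 .
\end{equation}
This proves (a). It also shows that, with probability tending to one, every component lies in the disk $D_i$ of an index counted by $K_x$.

For (b), let $\Omega$ be the preimage under $\psi$ of a rectangle of normalised area $p\in(0,1)$, so that $\mu(\Omega)\to p$. Let $x_\Omega$ and $x_{\Omega^c}$ be the lowest levels of typical regular indices with $\la_i$ in $\Omega$ and in $\Omega^c$. Apply Lemma \ref{lem:poisson} to functions that are constant on each of these two sets. It shows that $x_\Omega$ and $x_{\Omega^c}$ converge jointly to independent exponential variables of rates $p$ and $1-p$.

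Now apply (\ref{match}) at the finitely many points $x$ of a grid of mesh $h$ in $(0,1/h]$. Except on an event whose probability vanishes as $N\to\infty$ and then $h\to0$, the two minima are separated by a grid point. Outside such an event $d\tau^{2L}/L!$ is within $2h$ of the smaller minimum, and $z_*$ lies in a disk $D_i$ whose centre belongs to the corresponding set. For independent exponential variables, the smaller value is independent of which one attains it, and the first does so with probability $p$. This proves (b) with the centre $\la_i$ in place of $z_*$.

In particular, with probability tending to one, $|\la_i|$ is large and at most $\sqrt N$. A displacement by $r$ therefore changes $\psi$ by $o(1)$, and (b) follows. \qed

\section{Noisy control systems}\label{sec:noise}

A system met in practice is better modelled as a fixed matrix $X_0$ plus noise, as in \cite{BCL}. We show that no choice of $X_0$ is substantially worse than $X_0=0$.

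\begin{thm}\label{thm:noise}
For every $(N+L)\times N$ matrix $X_0$ and all $s,\eps>0$,
\[
\PP\big(\tau(X_0+sX)\le\eps\big)\le\binom{N+L}{L+1}\Big(\frac{e\,\eps^2}{Ls^2}\Big)^L .
\]
\end{thm}

By Theorem \ref{thm:main} with small $x$, this bound cannot be improved by more than a factor $e\sqrt L$ in the range of that theorem. The proof uses the moving-centre monotonicity formula of Zhu \cite{Zhu}, whose short derivation we include.

\begin{proof}
The rank-deficient matrices form a cone $\mathcal D$ of codimension $L+1$ and degree $d$ \cite[Example 19.10]{Harris}. Since $J\notin\mathcal D$, projection along $J$ is finite on $\mathcal D$. Hence $\Sigma=\mathcal D+\C J$ is an algebraic variety of codimension $L$ and degree at most $d$. The quantity $\tau$ is the Euclidean distance to $\Sigma$. With $k=\dim_\C\Sigma$, put
\[
\Phi(c,u)=\int_\Sigma\phi\ d\mathrm{vol},\qquad \phi(x)=(\pi u)^{-k}e^{-|x-c|^2/u}.
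\]
We use three standard properties of complex varieties \cite{Chirka}. The variety $\Sigma$ is stationary for volume. Its density is at least $1$ at each of its points. Its volume in a ball of radius $R$ is at most $d\,\pi^kR^{2k}/k!$. The last property gives $\Phi\le d$.

Let the centre $c$ depend on $u$, with derivative $c'$. Write $y=x-c=y^\top+y^\perp$ for the tangential and normal parts. Stationarity, applied to the vector fields $\phi y$ and $\phi c'$, gives $\int\phi\,(k/u-|y^\top|^2/u^2)=0$ and $\int\phi\,y^\top\!\cdot c'=0$. Therefore
\[
\frac{d\Phi}{du}=\int_\Sigma\phi\,\Big(\frac{|y^\perp|^2}{u^2}+\frac{2\,y^\perp\!\cdot c'}{u}\Big)\ge-|c'|^2\,\Phi .
\]
Start at time zero from the point of $\Sigma$ nearest to a given $c$, and move at constant speed so as to reach $c$ at time $u$. This yields $\Phi(c,u)\ge e^{-\tau(c)^2/u}$. On the other hand, a Gaussian integration gives
\[
\E\,\Phi(X_0+sX,u)=\Big(\frac{u}{u+s^2}\Big)^L\Phi(X_0,u+s^2)\le d\,(u/s^2)^L .
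\]
Markov's inequality with $u=\eps^2/L$ completes the proof.
\end{proof}

\section{Concluding remarks}

A rectangular Gaussian matrix has no eigenvalues, and we have determined how far it is from having one. For a single input, and entries normalised to variance $1/N$, the result reads $\PP(N^{3/2}\tau>y)\to e^{-y^2/2}$. The tube bound of Theorem \ref{thm:tube} thus describes the whole limit law, and not only its tail. The least controllable modes are pushed away from the spectral edge by the factor $(1-|z|^2/N)^L$.

Several questions are not settled here. Once $L$ reaches the order $\log N/\log\log N$, we have the order of magnitude of $\tau$ but no limit law. Our limit theorems also rely on the complex Gaussian Schur form, and they do not cover real or non-Gaussian entries. For real matrices we expect real and complex modes to contribute on the same scale, but we have not proved this.

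\appendix

\section{Proof of Lemma \ref{lem:lln}}\label{app:lln}

\emph{The mean.} Choose the spectrum together with an index $i$ according to the probability measure $\hat\PP(\cdot)=d^{-1}\E\sum_iw_{L,i}1\{\cdot\}$. Given $\la_i=z$, the other $N-1$ eigenvalues form an orthogonal polynomial ensemble with weight $\omega(\la)=(|\la-z|^2+L)e^{-|\la|^2}$. Its density at $\la$ is the maximum of $|P(\la)|^2\omega(\la)/\int|P|^2\omega$ over polynomials $P$ of degree less than $N-1$. Every polynomial obeys
\[
|P(\la)|^2e^{-|\la|^2}\le\frac1\pi\int|P(u)|^2e^{-|u|^2}d^2u .
\]
Applying this to $P$ and to $(\la-z)P$, we see that the density is at most $1/\pi$.

It follows that (T1) fails with $\hat\PP$-probability at most $\ell^{-2}$. The sum in (T3) has mean at most $\int_0^\infty L(u+L)^{-2}du=1$, so (T3) fails with probability $o(1)$.

For a determinantal process with density $\rho$ and for $f\ge0$, one has $\E\prod(1+f(\la_j))\le\exp\int f\rho$. Take $f=|\la-z|^{-2}$ for $|\la-z|\ge1/\ell$, and $f=0$ otherwise. The region $|\la-z|\le\sqrt N$ contributes at most $\log(N\ell^2)$ to $\int f\rho$, and the rest at most $1$. Hence the event that (T1) holds and (T2) fails has probability at most $e/\ell$.

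Finally, by (\ref{first}) the $\hat\PP$-mean of $w_{L-1,i}/w_{L,i}$ is $d_{L-1}/d_L=(L+1)/(N+L)$. So (T4) fails with probability at most $1/\ell$. Altogether $\E S=\int\varphi\,d\mu-o(1)$.

\emph{The second moment.} By (\ref{typ}), the pairs $i,k$ with $|\la_i-\la_k|<\Delta$, including $i=k$, contribute at most $N^{-1/2+o(1)}S$ to $S^2$.

For a typical pair with $|\la_i-\la_k|\ge\Delta$, let $f_1(\la)=L/|\la-\la_i|^2$ and $f_2(\la)=L/|\la-\la_k|^2$. Since $\min(f_1,f_2)\le4L/\Delta^2$,
\[
\log\frac{(1+f_1)(1+f_2)}{1+f_1+f_2}\le\frac{f_1f_2}{1+f_1+f_2}\le\frac{4L}{\Delta^2}\log\big[(1+f_1)(1+f_2)\big].
\]
Summing over the other eigenvalues and using (\ref{typ}), we get
\[
w_{L,i}\,w_{L,k}\le(1+o(1))\prod_{j\ne i,k}\big(1+f_1(\la_j)+f_2(\la_j)\big).
\]

Given $\la_i=z_1$ and $\la_k=z_2$, the remaining eigenvalues are determinantal. Their kernel is the projection of $L^2(e^{-|\la|^2})$ onto the polynomials of degree less than $N$ that vanish at $z_1$ and $z_2$. Let $A_1,A_2\ge0$ be the compressions of $f_1,f_2$ to this space. The conditional mean of the last product is
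\[
\det(1+A_1+A_2)\le\det(1+A_1)\det(1+A_2).
\]
The factor $\det(1+A_1)$ can only increase if we enlarge the space by dropping the condition at $z_2$. It then becomes the mean of $w_{L,i}$ given $\la_i=z_1$. The same applies to $A_2$. The two-point function of the eigenvalues is at most the product of the one-point functions, so (\ref{first}) yields
\[
\E S^2\le\Big(\int\varphi\,d\mu\Big)^2+o(1).
\]
Together with the estimate of the mean, this proves the lemma. \qed

\section{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

We condition on the spectrum of $Y$ and compute factorial moments. Fix $k$, take $k$ distinct typical indices and label them $1,\dots,k$. All error terms below are uniform in the spectrum and in these indices.

Write $\eps^{(a)}=\eps_{\varphi(\la_a)}$, and let $E_a$ be the event that $a$ is regular and $t_a<\eps^{(a)}$. Let $\eta=\sqrt N\eps_x$, where $x$ is a fixed upper bound for $\varphi$. By (\ref{eta}), $\eta$ is smaller than any negative power of $\ell$.

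Use a Schur form in which the chosen eigenvalues come first:
\[
Y=\begin{bmatrix}T_0&*\\ 0&T'\end{bmatrix},\qquad Z=[Z_0,\ Z'].
\]
Let $h$ be the Frobenius norm of the strictly upper part of the $k\times k$ block $T_0$. Let $V$ be the upper triangular matrix of unit eigenvectors of $T_0$. Then $(\zeta_1,\dots,\zeta_k)=Z_0V$. Given $Y$ and $Z'$, these vectors have joint density
\begin{equation}\label{dens}
\pi^{-kL}\,|\det V|^{-2L}\,e^{-\|Z_0\|_F^2}.
\end{equation}

\emph{Step 1: a rough bound.} On $E_a$ we have $\|\zeta_a\|^2\le t_a^2\|M_a\|\le2\Lambda^2\eta^2$. Back substitution and (T1) give $|\det V|^{-1}\le(1+\ell h)^{k^2}$. Since $\eta^{2L}\le N^{-1+o(1)}$,
\[
\PP\Big(\bigcap_aE_a\,\Big|\,Y\Big)\le(1+\ell h)^{2k^2L}\,N^{-k+o(1)}.
\]
The entries defining $h$ are Gaussian. Hence $\E(1+\ell h)^{4k^2L}=N^{o(1)}$, and $\PP(h>\ell)\le e^{-\ell^2/2}$ for large $N$. It follows that
\begin{equation}\label{rough}
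\PP\Big(\bigcap_aE_a\Big)\le N^{-k+o(1)},\qquad \PP\Big(\bigcap_aE_a,\ h>\ell\Big)=o(N^{-k}).
\end{equation}

\emph{Step 2: separated eigenvalues.} Suppose from now on that $\la_1,\dots,\la_k$ are at mutual distances at least $\Delta$. On $\{h\le\ell\}$ we have $|\det V|=1+O(\ell/\Delta)$ and $\|V^{-1}\|=O(1)$. The density (\ref{dens}) is therefore at most $(1+o(1))\pi^{-kL}$ everywhere. It equals $(1+o(1))\pi^{-kL}$ when all $\|\zeta_a\|\le2\Lambda\eta$, and in that case $\|Z_0\|=O(\Lambda\eta)$.

Let $F'$, $M'$, $m_L'$ and $w_L'$ be the quantities of Section \ref{sec:quad} for the pair $(T',Z')$. The compression of $Y$ to $v_a^\perp$ is block triangular, with last block $T'$. Hence $F_a(z)-[0,F'(z)]$ is the product of $[Z_0,0]$, restricted to $v_a^\perp$, and $R_a(z)$. If $\|Z_0\|=O(\Lambda\eta)$ and $\|R_a(z)\|\le\Lambda\sqrt N$, then
\begin{equation}\label{close}
\big\|F_a(z)-[0,F'(z)]\big\|=O(\Lambda^2\eta\sqrt N)=o(\ell^{-2}\sqrt N/\Lambda).
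\end{equation}
If moreover one of $M_a$ and $M'(\la_a)$ is at least $N/\Lambda^2$, these two forms agree up to a factor $1\pm\ell^{-2}$.

On $\bigcap_aE_a\cap\{h\le\ell\}$, each $\zeta_a$ thus lies in the ellipsoid
\[
\zeta^\dagger M'(\la_a)^{-1}\zeta<(1+2\ell^{-2})\,(\eps^{(a)})^2 .
\]
This ellipsoid does not depend on $Z_0$, and its volume is $(1+o(1))\pi^L\varphi(\la_a)m'_L(\la_a)/d$.

For the converse let $\mathcal B$ be the event, also independent of $Z_0$, that $h\le\ell$ and that for all $a$ and all $z\in D_a$,
\[
\|R_a(z)\|,\ \|b_a^\dagger R_a(z)\|\le\Lambda\sqrt N,\qquad \|F'(z)\|\le\tfrac12\Lambda\sqrt N,\qquad M'(\la_a)\ge 2N/\Lambda^2 .
\]
Suppose that $\mathcal B$ holds and that each $\zeta_a$ lies in the same ellipsoid with $1-2\ell^{-2}$ in place of $1+2\ell^{-2}$. Then $\|\zeta_a\|\le\Lambda\eta$, so (\ref{close}) applies and all the events $E_a$ occur.

Put $\pi_a=m_L'(\la_a)/w_L'(\la_a)$ and $\Pi=\prod_a\pi_a$. Note that $w_L'(\la_a)=(1+o(1))w_{L,a}$. With $P=\prod_a\varphi(\la_a)w_{L,a}/d$, we have shown that
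\begin{equation}\label{sand}
(1-o(1))\,P\,\E[\Pi 1_{\mathcal B}]\le\PP\Big(\bigcap_aE_a\Big)\le(1+o(1))\,P\,\E\Pi+o(N^{-k}).
\end{equation}

\emph{Step 3: the two expectations tend to one.} For $a\ne b$, one of $\kappa_j(\la_a)$ and $\kappa_j(\la_b)$ is at most $4\sqrt L/\Delta^2$. Also $\sqrt L\sum_j\kappa_j(z)\le\log w'_L(z)$. By (\ref{typ}),
\[
\sum_j\kappa_j(\la_a)\kappa_j(\la_b)\le8\ell^2/\Delta^2 .
\]
By (T3), $\sum_j\kappa_j(\la_a)^2\le\sqrt{\log\ell}$. Lemma \ref{lem:mom}(a) now gives
\begin{equation}\label{pimom}
\E\Pi=1+o(1),\qquad \E\Pi^2\le\ell^{o(1)},\qquad \E[\Pi^2/\pi_a]\le\ell^{o(1)}.
\end{equation}

For $|z-\la_a|\le2r$ and $j\ne a$, (T1) gives $|\la_j-z|\ge(1-2/\ell)|\la_j-\la_a|$. Bernoulli's inequality and (T2) then give
\[
\prod_{j\ne a}\big(1+|\la_j-z|^{-2}\big)\le w_{1,a}^{1+5/\ell}=O(N\ell^3).
\]
Apply Lemma \ref{lem:mom}(b) to $T'$, and to $Y_a$ in a Schur form with $\la_a$ first, where $b_a$ is Gaussian and independent of $Y_a$. We find that
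\[
\|R_a(z)\|_F^2+\|b_a^\dagger R_a(z)\|^2+\|F'(z)\|_F^2
\]
has mean $O(LN\ell^3)$. This function is subharmonic, so its maximum on $D_a$ is at most three times its average over the circle of radius $2r$. The norm conditions in $\mathcal B$ therefore fail with probability $O(L\ell^3/\Lambda^2)=O(\ell^{-2})$. By (\ref{pimom}) and the Cauchy--Schwarz inequality, their failure contributes $o(1)$ to $\E\Pi$. So does the event $h>\ell$.

If the last condition in $\mathcal B$ fails for $a$, then $\Tr M'(\la_a)^{-1}>\Lambda^2/2N$. Call this event $\mathcal C_a$. By Lemma \ref{lem:mom}(b) and (T4),
\[
\E[\pi_a1_{\mathcal C_a}]\le\frac{2N}{\Lambda^2}\,\frac{L\,w'_{L-1}(\la_a)}{w'_L(\la_a)}=O(\ell^{-3}).
\]
Hence $\E[\Pi1_{\mathcal C_a}]^2\le\E[\pi_a1_{\mathcal C_a}]\,\E[\Pi^2/\pi_a]=o(1)$. We conclude that $\E[\Pi1_{\mathcal B}]=1+o(1)$, and (\ref{sand}) becomes
\[
\PP\Big(\bigcap_aE_a\Big)=(1+o(1))P+o(N^{-k}).
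\]

\emph{Step 4: summation.} At most $N^{k-1/2+o(1)}$ tuples of typical indices contain a repetition or a pair closer than $\Delta$. By (\ref{rough}) and (\ref{typ}), they contribute $o(1)$ both to the $k$-th factorial moment of $K(\varphi)$ and to $S^k$. Given the spectrum, that factorial moment is therefore $(1+o(1))S^k+o(1)$. Along any sequence of spectra with $S\to m$, the conditional law of $K(\varphi)$ thus tends to the Poisson law of mean $m$. Lemma \ref{lem:lln} and bounded convergence finish the proof. \qed

\section{Proof of Theorem \ref{thm:order}}\label{app:order}

For $L\le N$ we have $d\le(2N)^{L+1}/(L+1)!$. Theorem \ref{thm:tube} with $\eps=cLN^{-(L+1)/2L}$ gives $\PP(\tau<\eps)\le(2e^2c^2)^L$, which is the lower bound. For $L\le\log\ell$ the upper bound follows from Theorem \ref{thm:main}. We may therefore assume that $L\ge\log\ell\ge3$.

Order the eigenvalues in the Schur form uniformly at random. Let $W_j$ consist of the first $j-1$ columns of $X-\la_jJ$, with the zero rows removed. Use the notation of Lemma \ref{lem:prod} for these columns, and put $\xi_j=U_j(\la_j)g_j$. The vector
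\[
v^{(j)}=\big(-W_j^+g_j,\ 1,\ 0,\dots,0\big),
\]
where $W_j^+$ is the pseudo-inverse, satisfies $\|(X-\la_jJ)v^{(j)}\|=\|\xi_j\|$. Hence $\tau\le\|\xi_j\|/\|v^{(j)}\|$ for every $j$. Given the spectrum, the vectors $\xi_j$ are exactly independent Gaussians. Moreover $\xi_j$ is independent of $v^{(j)}$, since they involve orthogonal components of $g_j$.

Consider the last $n_0=\lceil N/\ell\rceil$ indices. Fix $K\ge1$ and choose $s$ with $\PP(\Gamma_L\le s)=K/n_0$. For large $N$ we have $s\le L$. Then $\PP(\Gamma_L\le s)\ge e^{-L}s^L/L!$, which together with $\ell^{1/L}\le e$ gives $s\le e^2KLN^{-1/L}$. Some of the $n_0$ indices has $\|\xi_j\|^2\le s$, except with probability $e^{-K}$. Therefore
\begin{equation}\label{ub}
\PP\Big(\tau^2>\frac{sL}{cN}\Big)\le e^{-K}+K\max_{j>N-n_0}\PP\big(\|v^{(j)}\|^2<cN/L\big).
\end{equation}
It remains to show that the maximum tends to zero as $c\to0$, uniformly in $L$ and in large $N$.

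Given $W_j$, the vector $W_j^+g_j$ is complex normal with covariance $(W_j^\dagger W_j)^{-1}$. By (\ref{mdef}), $\|v^{(j)}\|^2$ has the law of $m_{L+1}/m_L$, where $m_L$ belongs to $W_j$, and $m_{L+1}$ belongs to $W_j$ with one further Gaussian row. Write $\delta_k=|\la_k-\la_j|^2$. Given the spectrum, each of $\log m_L$ and $\log m_{L+1}$ is a sum of independent terms, by Lemma \ref{lem:prod}.

The Poincar\'e inequality for the gamma law gives
\[
\operatorname{Var}\log(\delta+\Gamma_L)\le\E\frac{\Gamma_L}{(\delta+\Gamma_L)^2}\le\frac{8L}{(\delta+L)^2}.
\]
Given $\la_j$, the other eigenvalues form a determinantal process of density at most $1/\pi$. So the conditional variance of each of the two logarithms has mean at most $8$. Next, $\E f(\Gamma_{L+1})-\E f(\Gamma_L)=\E f'(\Gamma_{L+1})$. By Jensen's inequality the difference of the conditional means is at least
\[
\sum_{k<j}\frac1{\delta_k+L+1}.
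\]
The omitted terms, those with $k>j$, have total mean $O(n_0\ell/N)=O(1)$. We may thus sum over all $k\ne j$.

Fix $\beta>0$. Except with probability $2\beta+o(1)$, we have $|\la_j|\le(1-\beta)\sqrt N$. Within distance $\beta\sqrt N/2$ of such a point, the Ginibre density is $1/\pi$ up to an exponentially small error. Conditioning on $\la_j$ lowers the density by a non-negative function of integral one. Given $\la_j$, the full sum therefore has mean at least $\log(N/L)-C_\beta$. Its variance is at most $\int_0^\infty(u+L+1)^{-2}du\le1$.

It follows that $\log\|v^{(j)}\|^2-\log(N/L)$ is bounded below in probability, uniformly. Choosing first $K$ large and then $c$ small in (\ref{ub}) proves the theorem. \qed

\end{document}
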